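\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}

\title[Gizatullin's problem in all birational models]{Gizatullin's problem for arbitrary birational models of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a smooth quartic K3 surface with an automorphism which is not the restriction of a Cremona transformation of $\P^3$ on any birational model of the surface, whatever its degree and singularities. More generally, the K3 surfaces on which a birational self-map of a rationally connected threefold can act with positive entropy lie in finitely many $18$-dimensional families. For all but finitely many N\'eron--Severi lattices of rank two, it follows that the automorphisms coming from Cremona transformations are exactly those of finite order.
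\end{abstract}

\maketitle

\section{Introduction}

The base field is $\C$.

Let $S$ be a smooth projective surface and $g \in \Aut(S)$. A {\it realization} of $g$ consists of a normal projective threefold $W$ with a rationally connected resolution, a birational map $\iota : S \dashrightarrow S'$ onto a prime divisor $S' \subset W$, and a map $\varphi \in \Bir(W)$ which sends the generic point of $S'$ to itself and satisfies
$$\varphi|_{S'} = \iota \circ g \circ \iota^{-1}\,\, .$$
We call $g$ {\it Cremona realizable} if it has a realization with $W = \P^3$. We call a realization {\it anticanonical} if $K_W + S' \sim 0$ and the pair $(W, S')$ is canonical. A smooth anticanonical surface in a smooth Fano threefold is the basic example.

Gizatullin asked whether every automorphism of a smooth quartic surface in $\P^3$ is the restriction of a Cremona transformation (see \cite{Og13}, \cite[Problem 1]{AGP26}). We study the form of this problem in which the model may be chosen freely.

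\begin{question}\label{question}
Is every automorphism of a smooth projective surface Cremona realizable? Is this true at least for smooth quartic K3 surfaces?
\end{question}

For curves and $\P^2$ the answer is yes. Indeed, automorphisms of finite order cause no difficulty (Lemma (\ref{finiteorder})), and automorphisms of a line or of a smooth plane cubic extend to Cremona transformations (see \cite{Pa07}). The answer is also yes in higher codimension, by the theorem of Mella and Polastri \cite{MP09}, applied to two embeddings which differ by a birational self-map.

\begin{theorem}\label{mp}
Every birational self-map of a subvariety of $\P^n$ of codimension at least two is the restriction of a Cremona transformation.
\end{theorem}

For smooth quartic models, Oguiso answered Gizatullin's question negatively (\cite{Og13}, \cite{Og12}). For quartics of Picard number two, Paiva and Quedo \cite{PQ25} bounded the discriminants for which a non-linear Cremona transformation can preserve the surface, and Araujo, Paiva and Zikas \cite{APZ24} settled the problem for the general member of each family. Artebani, Garbagnati and Paiva posed the problem for anticanonical surfaces of arbitrary Fano threefolds, and proved the following (\cite[Problem 2, Theorem 1.3]{AGP26}).

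\begin{theorem}\label{agp}
Let $Y$ be a smooth Fano threefold of Picard number one and $S \in |-K_Y|$ a smooth K3 surface of Picard number two. If $|\det \NS(S)|$ exceeds an explicit bound depending on $Y$, then every birational self-map of $Y$ preserving $S$ is an automorphism of $Y$.
\end{theorem}

All these negative results concern anticanonical embeddings in a prescribed threefold, and the answer does change with the threefold (\cite[Theorem 1.4]{AGP26}). They say nothing about models of degree greater than four in $\P^3$. As far as we know, they leave Question (\ref{question}) open. We answer it in the negative.

\begin{theorem}\label{main1}
There is a constant $D$ with the following properties.
\begin{enumerate}
\item Let $S$ be any projective K3 surface of Picard number two with $|\det \NS(S)| > D$. Then $g \in \Aut(S)$ is Cremona realizable if and only if $g$ has finite order. An automorphism of infinite order has no realization at all.
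\item Let $S$ be any projective K3 surface of Picard number two with $|\det \NS(S)| > 441$. Then no automorphism of infinite order has an anticanonical realization.
\item For each $2 \le \rho \le 10$, there is a smooth quartic K3 surface of Picard number $\rho$ which has automorphisms of positive entropy, none of which has a realization.
\end{enumerate}
\end{theorem}

We deduce this from a statement on all projective K3 surfaces. If $S$ has Picard number at least two, we put
$$\delta(S) := \min \{\, |\det L| \,\, : \,\, L \subset \NS(S) \text{ is a sublattice of signature } (1,1)\,\}\,\, .$$

\begin{theorem}\label{main2}
There is a constant $D$ such that the following hold for every projective K3 surface $S$ and every $g \in \Aut(S)$ of positive entropy.
\begin{enumerate}
\item If $g$ has a realization, then $\delta(S) \le D$.
\item If $g$ has an anticanonical realization and $S$ contains no smooth rational curve, then $\delta(S) \le 441$.
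\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\par
\noindent
\begin{enumerate}
\item The surfaces with $\delta(S) \le D$ lie in finitely many $18$-dimensional families of lattice polarized K3 surfaces. The dimension $18$ is attained, since the automorphisms of a very general determinantal quartic are Cremona realizable and form an infinite group (see \cite{APZ24}).
\item The very general quartics with intersection matrix $\left(\begin{smallmatrix} 4 & 4\ell \\ 4\ell & 4 \end{smallmatrix}\right)$, $\ell \ge 5$, have an infinite automorphism group without torsion (\cite{Og12}, \cite[Section 3]{Og17}). For large $\ell$, only the identity of this group is Cremona realizable.
\item Theorem (\ref{main1})(2) applies to smooth Fano threefolds of every Picard number, with one and the same bound.
\item We do not compute $D$, and we do not determine which automorphisms have a realization when $\delta(S) \le D$.
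\end{enumerate}
\end{remark}

The proof of Theorem (\ref{main2}) begins with the minimal model program for the pair $(W,S')$, a tool used for Cremona equivalence in \cite{MP12}. Positive entropy forces $S'$ to become either an anticanonical divisor or a fiber of an invariant pencil (Section \ref{sect3}). In the first case we confront a class of small degree with the determinant of the lattice. This idea is due to Oguiso (\cite{Og13}, \cite{Og17}), who obtained the class from a theorem of Takahashi \cite{Ta98}. We obtain it from the volume preserving Sarkisov program \cite{CK16}, as is done in \cite{ACM23}, \cite{APZ24} and \cite{AGP26}, but we have to allow every Mori fiber space (Section \ref{sect4}). In the second case we combine Reid's Riemann--Roch formula with a boundedness theorem of Birkar, Di Cerbo and Svaldi \cite{BDS24} (Section \ref{sect5}).

\section{Notation and preliminary results.}\label{sect2}

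In Sections \ref{sect2}--\ref{sect5}, $S$ is a projective K3 surface of Picard number at least two. We write $L_K$ for $L \otimes_{\Z} K$. An automorphism $g$ has {\it positive entropy} if the spectral radius of $g^*$ on $\NS(S)_{\R}$ is greater than one. We use the following standard facts (\cite{Hu16}). A birational map between K3 surfaces is an isomorphism. An automorphism fixing an ample class has finite order. An irreducible curve $C$ has $C^2 \ge 0$, unless it is a smooth rational curve, in which case $C^2=-2$.

For discrepancies $a(E;Y,T)$ and the minimal model program (MMP) of threefolds we follow \cite{KM98} and \cite{Ko92}. A birational map of pairs is {\it crepant} if it preserves the discrepancies of all divisors.

\begin{lemma}\label{entropy}
An automorphism $g$ of $S$ of positive entropy fixes no non-zero nef class and no non-constant rational function.
\end{lemma}

\begin{proof}
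By the Perron--Frobenius theorem, $g^*w = \lambda w$ for some $\lambda > 1$ and some non-zero $w \in \NS(S)_{\R}$. Then $w^2 = 0$, and $w$ is orthogonal to every fixed class. By the Hodge index theorem, a fixed nef class is a multiple of $w$, hence zero. The polar divisor of a non-constant invariant function would give a non-zero fixed nef class.
\end{proof}

\begin{lemma}\label{lattice}
Let $a, u \in \NS(S)$ be linearly independent. Assume that $a$ is ample and that a positive multiple of $u$ is effective. Then
$$\delta(S) \le (a \cdot u)^2 (1 + 2a^2)\,\, .$$
If $S$ contains no smooth rational curve, then $\delta(S) \le (a \cdot u)^2$.
\end{lemma}

\begin{proof}
The lattice $\Z a + \Z u$ has signature $(1,1)$, so $\delta(S) \le (a \cdot u)^2 - a^2 u^2$. Write $u = \sum x_i C_i$ with distinct irreducible curves $C_i$ and rational $x_i > 0$. Then $\sum x_i \le a \cdot u$, whence $u^2 \ge -2 \sum x_i^2 \ge -2 (a \cdot u)^2$. If there is no smooth rational curve, then $u^2 \ge 0$.
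\end{proof}

By a {\it K3 pair} $(Y,T)$ we mean a $\Q$-factorial terminal projective threefold $Y$ and a prime divisor $T \subset Y$, with a birational map $S \dashrightarrow T$, such that $a(E;Y,T) \ge 0$ for all exceptional divisors $E$ over $Y$. The next lemma is standard; compare \cite{ACM23}.

\begin{lemma}\label{pair}
Let $(Y,T)$ be a K3 pair.
\begin{enumerate}
\item $T$ is normal with at most rational double points, and $K_T = (K_Y+T)|_T$ is linearly equivalent to an effective divisor. In particular, $T$ is not covered by $(K_Y+T)$-negative curves.
\item If $K_T$ is nef, then $K_T \sim 0$, and $S \dashrightarrow T$ is a morphism, namely the minimal resolution of $T$.
\item If $T$ is smooth, then $Y$ is smooth along $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair is plt, so $T$ is normal (\cite[Proposition 5.51]{KM98}). The singularities of $Y$ are isolated, so $K_T = (K_Y+T)|_T$. On a log resolution $p : U \to Y$ we have $K_U + T_U = p^*(K_Y+T) + E$, where $T_U$ is the strict transform and $E \ge 0$ is exceptional. Restricting to $T_U$, we see that $T$ has canonical singularities. As $T_U$ is birational to $S$, it has an effective canonical divisor, and so does $T$. This proves (1).

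If $K_T$ is nef, then the minimal resolution of $T$ is a minimal surface birational to $S$, so it is $S$. This proves (2).

For (3), let $y \in T$ and let $n$ be the least positive integer such that $nT$ is Cartier at $y$. Let $\pi : \tilde{Y} \to Y$ be the associated cyclic cover of a neighborhood of $y$. It is \'etale of degree $n$ outside $y$, and there is only one point over $y$. The pair $(\tilde{Y}, \pi^*T)$ is plt (\cite[Proposition 5.20]{KM98}), so $\pi^*T$ is normal. Thus a punctured analytic neighborhood of $y$ in $T$ has a connected \'etale cover of degree $n$. A punctured ball in $\C^2$ is simply connected, so $n = 1$. Hence $T$ is a smooth Cartier divisor, and (3) follows.
\end{proof}

In the situation of (2), we write
$$r_Y : \Pic(Y)_{\Q} \to \NS(S)_{\Q}$$
for the pullback under $S \to T \subset Y$.

\section{Proof of Theorem (\ref{main2}): reduction to two cases.}\label{sect3}

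From here to the end of Section \ref{sect5}, $g \in \Aut(S)$ has positive entropy and $(W, S', \varphi)$ is a realization of $g$. The map $\varphi$ is an automorphism of the field $\C(W)$ which preserves the valuation $v = {\rm ord}_{S'}$ and acts as $g$ on its residue field $\C(S)$. We keep the letter $\varphi$ on every birational model of $W$. We are free to replace $(\varphi, g)$ by $(\varphi^n, g^n)$ with $n \ge 1$.

\begin{proposition}\label{dichotomy}
After such a replacement, there is a K3 pair $(Y,T)$, with $Y$ birational to $W$ and ${\rm ord}_T = v$, such that $\varphi$ is a crepant self-map of $(Y,T)$ and one of the following holds.
\begin{enumerate}
\item[(A)] $K_Y + T \sim 0$.
\item[(B)] There is a morphism $f : Y \to \P^1$ with connected fibers such that $f \circ \varphi = f$, the image $f(T)$ is a point, and $K_Y + T \sim_{\Q} f^*A$ for an ample $\Q$-divisor $A$.
\end{enumerate}
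If the realization is anticanonical, then (A) holds.
\end{proposition}

\begin{proof}
Passing to a resolution, we may assume that $W$ and $S'$ are smooth. Then $(W,S')$ is a K3 pair. We run a $(K_W+S')$-MMP.

Each step takes a K3 pair to a K3 pair. Indeed, the boundary is not contracted, by Lemma (\ref{pair})(1). Let $E$ be exceptional over the new threefold. If the step is an isomorphism at the generic point of the center of $E$, then the discrepancies of $E$ do not change. Otherwise its discrepancy for the pair strictly increases (\cite[Lemma 3.38]{KM98}). It is then positive, and so is its discrepancy for the threefold alone.

Let $(Y,T)$ be the result. Suppose that it has a Mori fibration $Y \to Z$. By Lemma (\ref{pair})(1), $T \to Z$ is generically finite, so $Z$ is a surface dominated by $T$. A general fiber $\ell \simeq \P^1$ satisfies $-2 + T \cdot \ell < 0$, so $T \cdot \ell = 1$. Then $S$ is birational to the rationally connected surface $Z$, which is absurd.

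Hence $K_Y+T$ is nef. By log abundance for threefolds \cite{KMM94}, there are a morphism $f : Y \to Z$ with connected fibers onto a normal variety and an ample $\Q$-divisor $A$ such that $K_Y + T \sim_{\Q} f^*A$. By Lemma (\ref{pair})(2), $f(T)$ is a point.

Let $p, q : U \to Y$ be resolutions with $q = \varphi \circ p$. The strict transforms of $T$ under $p$ and $q$ are the same divisor $T_U$. Write
$$K_U + T_U = p^*(K_Y+T) + E_p\,\, ,\quad K_U + T_U = q^*(K_Y+T) + E_q\,\, .$$
Here $E_p$ and $E_q$ are effective, and exceptional for $p$ and $q$ respectively. The divisor $E_p - E_q$ is $p$-nef and $p_*(E_q - E_p) \ge 0$. By the negativity lemma (\cite[Lemma 3.39]{KM98}), $E_q \ge E_p$. By symmetry $E_p = E_q$, that is, $\varphi$ is crepant.

Fujino and Gongyo \cite{FG14} proved that, for a projective log canonical pair $(Y,\Delta)$ with $K_Y+\Delta$ semi-ample and $m(K_Y+\Delta)$ Cartier, the crepant birational self-maps act on $H^0(Y, m(K_Y+\Delta))$ through a finite group. So, replacing $\varphi$ by a power, we have $f \circ \varphi = f$.

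Let $k \subset \C(S)$ be the residue field of the restriction of $v$ to $\C(Z)$. It is fixed pointwise by $g$, so $k = \C$ by Lemma (\ref{entropy}). Elements of $\C(S)$ which are algebraically independent over $k$ lift to elements of $\C(Y)$ which are algebraically independent over $\C(Z)$. Thus $2 \le 3 - \dim Z$.

If $\dim Z = 1$, then $Z = \P^1$ by rational connectedness, and (B) holds. If $Z$ is a point, then $K_Y + T \sim_{\Q} 0$. Since $h^1(W, K_W) = h^2(W, \sO_W) = 0$, the residue map $H^0(W, K_W+S') \to H^0(S', K_{S'}) \simeq \C$ is surjective. So $K_Y+T$ has a non-zero section, and (A) holds.

Finally, the spaces of sections of the multiples of $K+T$ are the same on a canonical pair, on its resolution and along the MMP. So $Z$ is a point if the given realization is anticanonical.
\end{proof}

\section{Proof of Theorem (\ref{main2}): case (A).}\label{sect4}

This section is devoted to the following statement. With Proposition (\ref{dichotomy}), it gives Theorem (\ref{main2})(2).

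\begin{proposition}\label{caseA}
There is an absolute constant $D_A$ such that $\delta(S) \le D_A$ in case (A). If $S$ contains no smooth rational curve, then $\delta(S) \le 441$ in case (A).
\end{proposition}

By Kawamata \cite{Ka92}, there is a constant $C_0$ such that $n^2 (-K_X)^3 \le C_0$ for every $\Q$-factorial terminal Fano threefold $X$ of Picard number one, $n$ being the Cartier index of $K_X$. We set
$$D_A := \max\{2C_0,\, 45 \cdot 441\}\,\, .$$
{\it Arguing by contradiction, we assume in this section that $\delta(S) > D_A$, or that $\delta(S) > 441$ and $S$ contains no smooth rational curve.}

Consider any pair $(V, \Delta)$ crepant birational to $(Y,T)$, with $V$ projective, $\Q$-factorial and terminal, and with $\Delta \ge 0$. The valuation $v$ is the only one with negative discrepancy. As $V$ is terminal, $\Delta \ne 0$. So $\Delta$ is the prime divisor $T_V$ defining $v$, and $(V, T_V)$ is a K3 pair with $K_V + T_V \sim 0$. By Lemma (\ref{pair})(2), we have a morphism $S \to T_V \subset V$. We call such a pair a {\it model}. A {\it Mori model} is a model $(X,T_X)$ with a Mori fibration $X \to B$. A $K_Y$-MMP is crepant for $(Y,T)$ and ends with a Mori fibration, so a Mori model exists.

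\begin{lemma}\label{mori}
Let $(X,T_X) \to B$ be a Mori model. Then $S \to T_X$ is an isomorphism, $K_X$ is Cartier, and one of the following holds.
\begin{enumerate}
\item $B$ is a point. If $H$ is the ample generator of $\Pic(X)$ and $-K_X \sim sH$, then $s^2H^3 \le 22$.
\item $B = \P^2$, and $S \to B$ is finite of degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B$ is a curve. The generic fiber of $S \to B$ is an anticanonical curve of a del Pezzo surface, of some degree $1 \le d \le 9$. So it carries a line bundle of degree $d$. An extension of this line bundle to $S$ and the class of a fiber span a lattice of determinant $-d^2$. This contradicts $\delta(S) > 441$.

Suppose that $B$ is a surface. It is rational, and $S \to B$ has degree two, as $T_X \sim -K_X$. Let $\sigma \in \Aut(S)$ be the covering involution. It acts as $-1$ on the holomorphic $2$-form, since its quotient is rational. So $\sigma$ is a reflection at each fixed point, and $S/\sigma$ is a smooth rational surface. If $S/\sigma$ were not $\P^2$, it would have a birational morphism to a Hirzebruch surface. The Picard lattice of that surface would pull back to a sublattice of $\NS(S)$ of determinant $-4$, a contradiction. Thus $S/\sigma = \P^2$, and the birational morphism $S/\sigma \to B$ is an isomorphism. Hence $S \to B$ is finite, and $S \to T_X$ is an isomorphism.

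Suppose that $B$ is a point, and let $n$ be the Cartier index of $K_X$. A curve contracted by $S \to T_X$ is a smooth rational curve orthogonal to $r_X(-nK_X)$. These two classes would give $\delta(S) \le 2n^2(-K_X)^3 \le 2C_0$, against our assumption. So $S \to T_X$ is again an isomorphism.

In both cases $-K_X \sim T_X$ is Cartier, by Lemma (\ref{pair})(3). A terminal Gorenstein Fano threefold deforms to a smooth Fano threefold with the same Picard number, index and degree (\cite{Na97}, \cite{JR11}). For a smooth Fano threefold of Picard number one, $s \le 4$, and $H^3 \le 22, 5, 2, 1$ for $s = 1, 2, 3, 4$ respectively (\cite[Section 12.2]{IP99}). This gives $s^2H^3 \le 22$.
\end{proof}

For a Mori model we put $M := X$ in case (1) and $M := B$ in case (2). In both cases we write $H$ for the ample generator of $\Pic(M)$, and $a \in \NS(S)$ for its pullback under the finite morphism $S \to M$. The class $a$ is ample, with $a^2 = sH^3$ in case (1) and $a^2 = 2$ in case (2). We call $\R_{>0}\,a$ the {\it ray} of the Mori model.

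We recall the theorem of Corti and Kaloghiros \cite[Theorem 1.1]{CK16}.

\begin{theorem}\label{ck}
Let $X \to B$ and $X' \to B'$ be $\Q$-factorial terminal Mori fiber spaces. Let $\Delta$, $\Delta'$ be reduced divisors such that $(X,\Delta)$ and $(X',\Delta')$ are log canonical, $K_X + \Delta \sim 0$ and $K_{X'} + \Delta' \sim 0$. Then every crepant birational map $(X,\Delta) \dashrightarrow (X',\Delta')$ is a composition of volume preserving Sarkisov links.
\end{theorem}

In our situation such a link, from $X \to B$ to $X' \to B'$, has the form
$$X \longleftarrow V = V_0 \dashrightarrow V_1 \dashrightarrow \cdots \dashrightarrow V_n = V' \longrightarrow X'\,\, .$$
It lies over a variety $R$, with surjections $B \to R \leftarrow B'$ and $\rho(V/R) = 2$. Each of $V \to X$ and $V' \to X'$ is an isomorphism or a $K$-negative extremal divisorial contraction. Each $V_j \dashrightarrow V_{j+1}$ is a flip, a flop or an inverse flip. The link being volume preserving, all these threefolds are models.

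\begin{lemma}\label{link}
Two Mori models joined by such a link have the same ray.
\end{lemma}

\begin{proof}
If $\dim R > 0$, then $B$ and $B'$ are both $\P^2$. Both rays are then spanned by the pullback of an ample class under $S \to R$.

So let $R$ be a point. Then $\rho(V) = 2$, and $V \to M$ and $V' \to M'$ are $K$-negative extremal contractions, each divisorial or of fiber type. We identify the spaces $\Pic(V_j)_{\Q}$ by strict transform. They have dimension two, as the $V_j$ are rationally connected. {\it Suppose that the two rays are different.}

{\it Step 1. The map $r_V$ is injective.} Otherwise its image is $\Q a$. Assume that $r_{V_j}$ has image $\Q a$, and let $V_j \to U \leftarrow V_{j+1}$ be the two small contractions. The pullback to $S$ of an ample class of $U$ is a non-zero nef class in $\Q a$. Hence it is ample and $S \to U$ is finite. The two contractions are isomorphisms outside a finite subset of $U$. So the pullbacks to $S$ of two corresponding line bundles on $V_j$ and $V_{j+1}$ agree outside a finite set, and thus $r_{V_{j+1}} = r_{V_j}$. By induction $r_{V'}$ has image $\Q a$. This image contains the class $a'$ of the second Mori model, a contradiction.

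{\it Step 2. Put $N := r_V(-K_V)$. Then a positive multiple of $N$ is effective, and $a \cdot N > 0$.} Let $H_0, H_1 \in \Pic(V)_{\Q}$ be the classes coming from $H$ on $M$ and from $H'$ on $M'$. They are linearly independent. Otherwise their large multiples would define the same rational map, the link would induce an isomorphism $M \simeq M'$, and the rays would be equal. Write
$$-K_V = xH_0 + yH_1\,\, .$$
Large divisible multiples of $H_0$ and $H_1$ have no fixed divisor, on $V$ or on $V'$. The curves contracted by $V \to M$ cover a divisor or all of $V$. So one of them, say $\gamma$, has $H_1 \cdot \gamma \ge 0$. As $H_0 \cdot \gamma = 0$ and $-K_V \cdot \gamma > 0$, we get $y > 0$. The same argument on $V'$ gives $x > 0$. Now $N = xa + y\, r_V(H_1)$. The class $r_V(H_1)$ is represented by an effective $\Q$-divisor, because $T_V$ is not a fixed divisor. This proves Step 2.

{\it Step 3. The contradiction.} The composition $S \to T_V \to T_X$ is an isomorphism, so $T_V \simeq S$. By Lemma (\ref{pair})(3), $K_V$ is Cartier, and so $N \in \NS(S)$. The classes $H_0$ and $K_V$ are independent, as their degrees on $\gamma$ show. By Step 1, $a$ and $N$ are independent.

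First let $M = X$. Since $X$ is terminal, $K_V + sH_0$ is a positive multiple of the exceptional divisor of $V \to X$, which is not $T_V$. So $u := sa - N$ has an effective positive multiple. By Step 2 and Lemma (\ref{mori}),
$$a \cdot u < s a^2 = s^2H^3 \le 22\,\, .$$

Next let $M = \P^2$, and put $u := N$. The preimage $G \subset V$ of a general line is a smooth surface, fibered over $\P^1$ with general fiber $\ell \simeq \P^1$. Thus $K_G^2 \le 8$, and $K_V|_G = K_G - \ell$. As $T_V \sim -K_V$,
$$a \cdot u = G \cdot K_V^2 = (K_G - \ell)^2 = K_G^2 + 4 \le 12\,\, .$$

In both cases $a$ and $u$ satisfy the hypotheses of Lemma (\ref{lattice}), with $0 < a \cdot u \le 21$ and $a^2 \le 22$. Hence $\delta(S) \le 45 \cdot 441$, and $\delta(S) \le 441$ if $S$ contains no smooth rational curve. This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Proposition (\ref{caseA})]
Take a Mori model $X \to B$, with its class $a$. Decompose $\varphi : X \dashrightarrow X$ by Theorem (\ref{ck}). Transporting the map $S \to T_X$ along the links changes it into its composition with $g$. So the last Mori model of the chain has the ray $\R_{>0}\, g^*a$. By Lemma (\ref{link}), $g^*a$ is a positive multiple of $a$. Hence $g^*a = a$, contrary to Lemma (\ref{entropy}).
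\end{proof}

\section{Proof of Theorem (\ref{main2}): case (B).}\label{sect5}

The next proposition finishes the proof of Theorem (\ref{main2})(1), with $D := \max\{D_A, D_B\}$.

\begin{proposition}\label{caseB}
There is an absolute constant $D_B \ge 1$ such that $\delta(S) \le D_B$ in case (B).
\end{proposition}

We need the following special case of the three-dimensional boundedness theorem of Birkar, Di Cerbo and Svaldi \cite{BDS24}.

\begin{theorem}\label{bds}
The rationally connected terminal projective threefolds $Y$ with $-K_Y$ nef are bounded up to isomorphism in codimension one. That is, there is a constant $C_1$ such that each such $Y$ is isomorphic in codimension one to a normal projective variety $Y'$ having a very ample divisor $H'$ with $(H')^3 \le C_1$.
\end{theorem}

Let $z := f(T)$ and let $F$ be a general fiber of $f$. Then $F$ is a smooth surface in the smooth locus of $Y$, and $K_F \equiv 0$.

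\begin{lemma}\label{fiber}
We may assume that $f^*z = mT$ for an integer $m \ge 1$, and that $K_Y \sim_{\Q} -cF$ for a rational number $c > 0$.
\end{lemma}

\begin{proof}
Run a $K_Y$-MMP over $\P^1$. As $K_F \equiv 0$, it ends with a model on which $K_Y$ is $f$-nef. All steps are crepant for $(Y,T)$, since $K_Y + T \sim_{\Q} f^*A$. The divisor $T$ is not contracted, as the threefolds remain terminal and $T$ has discrepancy $-1$. So we still have a K3 pair as in (B), and now $-T$ is $f$-nef. If the connected fiber over $z$ had another component, it would contain a curve $C$ with $T \cdot C > 0$. Hence $f^*z = mT$, and $K_Y \sim_{\Q} -cF$ with $c = 1/m - \deg A$. Since $Y$ is terminal and uniruled, $c > 0$.
\end{proof}

\begin{lemma}\label{abelian}
Either $F$ is a K3 surface or $\delta(S) = 1$.
\end{lemma}

\begin{proof}
Let $t$ be a local coordinate at $z$. Over a neighborhood of $z$, let $\pi : \tilde{Y} \to Y$ be the normalization of the base change $t = w^m$. It is \'etale in codimension one, hence outside the finitely many singular points of $Y$. The fiber $w = 0$ is the reduced connected divisor $\tilde{T} = \pi^*T$. It is normal, because $(\tilde{Y}, \tilde{T})$ is plt. By purity, $\tilde{T} \to T$ is \'etale over the smooth locus $T^{\circ}$ of $T$. By Lemma (\ref{pair}), $\tilde{T}$ therefore has at most rational double points and trivial canonical class. So either its minimal resolution is a K3 surface, or $\tilde{T}$ is an abelian surface.

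In the first case $\chi(\sO_F) = \chi(\sO_{\tilde{T}}) = 2$, and $F$ is a K3 surface.

In the second case, the topological Euler number of $T^{\circ}$ is at most $0$. So the exceptional locus of $S \to T$ has Euler number at least $24$. This locus is a disjoint union of trees of smooth rational curves, so it has at least $12$ irreducible components. Hence $\NS(S)$ has rank at least $13$, and its discriminant group is generated by at most $9$ elements. By \cite[Corollary 1.13.5]{Ni79}, $\NS(S)$ contains the even unimodular lattice of signature $(1,1)$.
\end{proof}

{\it For the rest of the section we assume that $F$ is a K3 surface.}

\begin{lemma}\label{rr}
The number $c$ and the Cartier index $n$ of $K_Y$ belong to finite sets independent of $S$ and of the realization.
\end{lemma}

\begin{proof}
Let $n_i \ge 2$ be the indices in the basket of singularities of $Y$, so that $n$ is their least common multiple. Reid's formula \cite[Section 10]{Re87} reads
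$$24\chi(\sO_Y) = -K_Y \cdot c_2(Y) + \sum_i \Big(n_i - \frac{1}{n_i}\Big)\,\, .$$
Here $\chi(\sO_Y) = 1$. The normal bundle of $F$ is trivial, so $F \cdot c_2(Y) = c_2(F) = 24$. Hence
$$\sum_i \Big(n_i - \frac{1}{n_i}\Big) = 24(1-c) < 24\,\, .$$
Only finitely many collections $(n_i)$ satisfy this inequality, and each of them determines $n$ and $c$.
\end{proof}

The generic fiber $Y_{\eta}$ of $f$ is a K3 surface over $\C(\P^1)$. We set $\Lambda := \Pic(Y_{\eta})$, with its intersection form. It is a lattice of signature $(1, {\rm rank}\, \Lambda - 1)$ and of rank at most $20$.

\begin{lemma}\label{bounded}
The lattice $\Lambda$ has rank at least two. Its isometry class belongs to a finite set independent of $S$ and of the realization.
\end{lemma}

\begin{proof}
Since $f \circ \varphi = f$, the map $\varphi$ is an automorphism of $Y_{\eta}$. It has infinite order, because $g$ has. So it fixes no ample class, and ${\rm rank}\, \Lambda \ge 2$.

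By Lemma (\ref{fiber}), $-K_Y$ is nef. Take $Y'$ and $H'$ as in Theorem (\ref{bds}), and let $F' \subset Y'$ be the strict transform of $F$. Adjunction on a general curve section gives $-K_{Y'} \cdot (H')^2 \le 2(H')^3 + 2$. As $K_{Y'} \sim_{\Q} -cF'$, we obtain
$$F' \cdot (H')^2 \le (2C_1+2)/c\,\, ,$$
which is bounded by Lemma (\ref{rr}). The divisor $H'$ embeds $Y'$ in a projective space $\P^k$ with $k \le C_1+2$. Let $\Gamma \subset \P^k \times \P^1$ be the graph of $Y' \dashrightarrow \P^1$. Its degree with respect to $\sO(1,1)$ is $(H')^3 + 3F' \cdot (H')^2$, which is also bounded. So the varieties $\Gamma$ belong to finitely many algebraic families.

By resolution of singularities and noetherian induction on the bases, there are finitely many smooth projective families over connected bases, each with a morphism to $\P^1$, such that every $\Gamma \to \P^1$ has a resolution $\tilde{\Gamma} \to \P^1$ among their members. Let $\tilde{F}$ be the class of a fiber of $\tilde{\Gamma} \to \P^1$. As $\tilde{\Gamma}$ is rationally connected, $\Pic(\tilde{\Gamma}) = H^2(\tilde{\Gamma}, \Z)$. This group surjects onto $\tilde{\Lambda} := \Pic(\tilde{\Gamma}_{\eta})$. The surface $\tilde{\Gamma}_{\eta}$ is birational to a K3 surface, so $\tilde{\Lambda}$ is a non-degenerate lattice. Hence $\tilde{\Lambda}$ is the quotient of $H^2(\tilde{\Gamma}, \Z)$ by the radical of the form
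$$(x,y) \mapsto x \cdot y \cdot \tilde{F}\,\, .$$
This form is constant in each of our smooth families. So there are only finitely many possibilities for $\tilde{\Lambda}$.

The surface $Y_{\eta}$ is the minimal model of $\tilde{\Gamma}_{\eta}$, so there is a birational morphism $\mu : \tilde{\Gamma}_{\eta} \to Y_{\eta}$ over $\C(\P^1)$. It gives an orthogonal decomposition $\tilde{\Lambda} = \mu^*\Lambda \oplus {\rm Ker}\, \mu_*$. Therefore $\det \Lambda$ divides $\det \tilde{\Lambda}$. There are only finitely many lattices of bounded rank and bounded non-zero determinant, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition (\ref{caseB})]
By Lemma (\ref{abelian}), only the case where $F$ is a K3 surface remains. By Lemma (\ref{bounded}), there is an absolute constant $C_2$ such that $\Lambda$ has a sublattice $L$ of signature $(1,1)$ with $|\det L| \le C_2$. Extend a basis of $L$ to Weil divisors $G_1$, $G_2$ on $Y$.

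On a terminal threefold of Cartier index $n$, the $n$-th multiple of any $\Q$-Cartier Weil divisor is Cartier (\cite[Corollary 5.2]{Ka88}). So the classes $u_i := r_Y(nG_i)$ lie in $\NS(S)$. As $F \sim mT$,
$$u_i \cdot u_j = n^2\, G_i \cdot G_j \cdot T = \frac{n^2}{m}\, G_i \cdot G_j \cdot F\,\, .$$
Thus $\Z u_1 + \Z u_2$ has signature $(1,1)$, and $\delta(S) \le n^4 C_2$. This is bounded, by Lemma (\ref{rr}).
\end{proof}

\section{Proof of Theorem (\ref{main1}).}\label{sect6}

We take $D$ from Theorem (\ref{main2}). The positive part of Theorem (\ref{main1}) is elementary.

\begin{lemma}\label{finiteorder}
Let $g$ be a birational self-map of finite order of a variety $X$ of dimension $d$. Then $X$ is birational to a hypersurface of $\P^{d+1}$ on which $g$ is the restriction of a linear transformation.
\end{lemma}

\begin{proof}
Let $n$ be the order of $g$ and $K \subset \C(X)$ the field of invariants. By Kummer theory, $\C(X) = K(u)$ with $g^*u = \zeta u$ for a primitive $n$-th root of unity $\zeta$. Write $K = K_0(\theta)$, where $K_0 = \C(x_1, \ldots, x_d)$ for a transcendence basis $x_1, \ldots, x_d$ of $K$.

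Let $\sigma$ run through the $K_0$-embeddings of $K$ into an algebraic closure. The polynomials $\sigma(u^n)(\sigma(\theta) + \lambda)^n$ in $\lambda$ are pairwise different, since their roots are. So for a general $\lambda \in \C$, the element $w := u(\theta + \lambda)$ is non-zero and satisfies $K = K_0(w^n)$. Hence $\C(X) = \C(x_1, \ldots, x_d, w)$. In these coordinates $g$ fixes each $x_i$ and multiplies $w$ by $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main1})(1), (2)]
Let $S$ have Picard number two, so that $\delta(S) = |\det \NS(S)|$. Automorphisms of finite order are Cremona realizable, by Lemma (\ref{finiteorder}).

Let $g$ have infinite order. Then $(g^2)^*$ acts on the two boundary rays of the positive cone by positive scalars $\lambda$ and $\lambda^{-1}$. We have $\lambda \ne 1$, as $g^2$ fixes no ample class. So $g$ has positive entropy, and Theorem (\ref{main2})(1) gives (1). Moreover the ample cone, being invariant under $g$, is the whole positive cone. Hence $S$ contains no smooth rational curve, and Theorem (\ref{main2})(2) gives (2).
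\end{proof}

\begin{proof}[Proof of Theorem (\ref{main1})(3)]
Choose a positive integer $N$ which is not a square, with $16N > D$. By \cite[Corollary 2.9]{Mo84}, there is a projective K3 surface $S$ with
$$\NS(S) = \langle 4 \rangle \oplus \langle -4N \rangle^{\oplus (\rho - 1)}\,\, .$$
All intersection numbers on $S$ are divisible by $4$. So $S$ contains no smooth rational curve, and the ample cone is the positive cone. For the same reason, the ample generator of the first summand is very ample (\cite{SD74}). It embeds $S$ as a smooth quartic surface.

A non-trivial positive solution of $x^2 - Ny^2 = 1$ gives an isometry of the sum of the first two summands which preserves the positive cone and has an eigenvalue greater than one. Extend it by the identity on the other summands. A power of it acts trivially on the discriminant group, and so extends to a Hodge isometry of $H^2(S,\Z)$. By the Torelli theorem, this power comes from an automorphism of $S$, which has positive entropy.

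Finally, the intersection form divided by $4$ is congruent modulo $N$ to the product of the first coordinates. So the determinant of every sublattice of rank two is divisible by $16N$. Hence $\delta(S) > D$. By Theorem (\ref{main2})(1), no automorphism of $S$ of positive entropy has a realization.
\end{proof}

\begin{thebibliography}{KMM94}

\bibitem[ACM23]{ACM23} C. Araujo, A. Corti, A. Massarenti, {\it Birational geometry of Calabi--Yau pairs and 3-dimensional Cremona transformations}, arXiv:2306.00207.

\bibitem[APZ24]{APZ24} C. Araujo, D. Paiva, S. Zikas, {\it On Gizatullin's problem for quartic surfaces of Picard rank 2}, preprint, 2024.

\bibitem[AGP26]{AGP26} M. Artebani, A. Garbagnati, D. Paiva, {\it Gizatullin's problem for K3 surfaces in Fano threefolds}, arXiv:2612.06104.

\bibitem[BDS24]{BDS24} C. Birkar, G. Di Cerbo, R. Svaldi, {\it Boundedness of elliptic Calabi--Yau varieties with a rational section}, J. Differential Geom. {\bf 128} (2024).

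\bibitem[CK16]{CK16} A. Corti, A.-S. Kaloghiros, {\it The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. {\bf 3} (2016) 370--384.

\bibitem[FG14]{FG14} O. Fujino, Y. Gongyo, {\it Log pluricanonical representations and the abundance conjecture}, Compos. Math. {\bf 150} (2014) 593--620.

\bibitem[Hu16]{Hu16} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[IP99]{IP99} V. A. Iskovskikh, Yu. G. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. {\bf 47}, Springer, 1999.

\bibitem[JR11]{JR11} P. Jahnke, I. Radloff, {\it Terminal Fano threefolds and their smoothings}, Math. Z. {\bf 269} (2011) 1129--1136.

\bibitem[Ka88]{Ka88} Y. Kawamata, {\it Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. {\bf 127} (1988) 93--163.

\bibitem[Ka92]{Ka92} Y. Kawamata, {\it Boundedness of $\Q$-Fano threefolds}, Contemp. Math. {\bf 131}, Part 3 (1992) 439--445.

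\bibitem[KMM94]{KMM94} S. Keel, K. Matsuki, J. McKernan, {\it Log abundance theorem for threefolds}, Duke Math. J. {\bf 75} (1994) 99--119; corrections, {\bf 122} (2004) 625--630.

\bibitem[Ko92]{Ko92} J. Koll\'ar et al., {\it Flips and abundance for algebraic threefolds}, Ast\'erisque {\bf 211} (1992).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MP09]{MP09} M. Mella, E. Polastri, {\it Equivalent birational embeddings}, Bull. Lond. Math. Soc. {\bf 41} (2009) 89--93.

\bibitem[MP12]{MP12} M. Mella, E. Polastri, {\it Equivalent birational embeddings II: divisors}, Math. Z. {\bf 270} (2012) 1141--1161.

\bibitem[Mo84]{Mo84} D. R. Morrison, {\it On K3 surfaces with large Picard number}, Invent. Math. {\bf 75} (1984) 105--121.

\bibitem[Na97]{Na97} Y. Namikawa, {\it Smoothing Fano 3-folds}, J. Algebraic Geom. {\bf 6} (1997) 307--324.

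\bibitem[Ni79]{Ni79} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 43} (1979) 111--177.

\bibitem[Og12]{Og12} K. Oguiso, {\it Smooth quartic K3 surfaces and Cremona transformations, II}, arXiv:1206.5049.

\bibitem[Og13]{Og13} K. Oguiso, {\it Quartic K3 surfaces and Cremona transformations}, Fields Inst. Commun. {\bf 67} (2013) 455--460.

\bibitem[Og17]{Og17} K. Oguiso, {\it Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations}, Taiwanese J. Math. {\bf 21} (2017) 671--688.

\bibitem[PQ25]{PQ25} D. Paiva, A. Quedo, {\it Automorphisms of quartic surfaces and Cremona transformations}, J. Pure Appl. Algebra {\bf 229} (2025).

\bibitem[Pa07]{Pa07} I. Pan, {\it Sur le sous-groupe de d\'ecomposition d'une courbe irrationnelle dans le groupe de Cremona du plan}, Michigan Math. J. {\bf 55} (2007) 285--298.

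\bibitem[Re87]{Re87} M. Reid, {\it Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987) 345--414.

\bibitem[SD74]{SD74} B. Saint-Donat, {\it Projective models of K-3 surfaces}, Amer. J. Math. {\bf 96} (1974) 602--639.

\bibitem[Ta98]{Ta98} N. Takahashi, {\it An application of Noether--Fano inequalities}, Math. Z. {\bf 228} (1998) 1--9.

\end{thebibliography}

\end{document}
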